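\documentclass[twocolumn,reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{hyperref}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\title{A sharp lifetime guarantee for a superconducting qubit in a phononic bandgap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Phononic bandgaps lengthen the lifetime of the two-level systems (TLSs) that damp superconducting qubits. The resulting gain in qubit lifetime has been estimated from rate equations for a ladder of identical, evenly spaced TLSs. Real TLSs are disordered, interacting, and often strongly coupled. We prove that the ladder is the worst case. At zero temperature, the frequency-averaged area under the qubit decay curve obeys a closed-form lower bound that depends on the bath only through its total squared coupling and total linewidth. The bound holds for every TLS arrangement, is nonperturbative in the exchange coupling, includes dephasing, and cannot be improved. It also guarantees a device yield and a minimum weight for the non-Markovian tail. Phonon protection therefore does not depend on a favorable placement of defects.
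\end{abstract}

\maketitle

Compact superconducting qubits lose energy to two-level systems (TLSs), which pass it on to phonons~\cite{review}. A phononic bandgap interrupts the second step~\cite{Agarwal,Rosen}. Odeh \emph{et al.} placed a transmon in such a gap, raised the TLS lifetime to $34~\mu$s, and observed non-Markovian qubit relaxation~\cite{Odeh}. Chen \emph{et al.} obtained lifetimes above 5~ms for individual junction TLSs~\cite{Chen}, and weakly coupled TLSs that live for over a second have since been found~\cite{Fechant}. Odeh \emph{et al.} predicted that a shielded merged-element transmon~\cite{Mamin} would inherit the long lifetime of its defects, and shielding is now being considered for all-junction processors~\cite{Kim}.

That prediction uses the Solomon rate equations for identical, evenly spaced TLSs~\cite{Spiecker}. The same equations underlie recent studies of long-lived baths~\cite{Gosling,Fechant}. They require the coupling to be small compared with linewidths or detunings, and shielding makes the linewidths small. Disorder has been treated for particular ensembles, through relaxation rates~\cite{Muller,You} or through exact averages for lossless baths~\cite{Kohler}. These results leave open what lifetime is assured when the bath is unknown.

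Here we determine that lifetime exactly. We first show that the qubit lifetime is a frequency average of inverse Purcell rates at any coupling. We then prove that no bath gives a smaller mean lifetime than a long ladder with the same coupling and linewidth per unit bandwidth. From this we obtain a yield guarantee, bounds on the non-Markovian dynamics, and the exact mean lifetime in a random bath. The work is analytical, and all numerical examples use published parameters.

\noindent\textbf{A qubit in an arbitrary phonon-protected bath.}
We couple the qubit to $N$ TLSs in the rotating-wave approximation,
\begin{equation}
\frac{H}{\hbar}=\omega_q\sigma_q^+\sigma_q^-+\sum_{jk}h_{jk}\sigma_j^+\sigma_k^-
+\sum_k(g_k\sigma_k^+\sigma_q^-+\mathrm{h.c.}).
\end{equation}
The Hermitian matrix $h$ holds the TLS frequencies $\omega_k$ and any exchange interactions. Dissipation is described by a zero-temperature Lindblad equation. The qubit relaxes intrinsically at rate $\Gamma_q>0$. The TLSs relax through a positive semidefinite rate matrix $R$, whose diagonal entries are the rates $\Gamma_t^k$ and whose other entries describe emission into shared phonon modes. Pure dephasing of the qubit and TLSs has jump operators $\sqrt{\phi_j}\,\sigma_j^+\sigma_j^-$. The bare full linewidths are
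\begin{equation}
a=\Gamma_q+\phi_q,\qquad \gamma_k=\Gamma_t^k+\phi_k .
\end{equation}

The bath starts in its ground state. Let $p_q(t)$ be the qubit population after a $\pi$ pulse, and let $c(t)=\av{\sigma_q^-(t)}/\av{\sigma_q^-(0)}$ be the Ramsey amplitude. Since neither need be exponential, we define lifetimes as areas,
\begin{equation}
T_1=\int_0^\infty p_q\,dt,\qquad T=\int_0^\infty|c|^2dt .
\end{equation}
For exponential decay these are the usual $T_1$ and $T_2/2$. They always satisfy
\begin{equation}
1/T_1\le 1/T-\phi_q ,
\label{eq:T1}
\end{equation}
with equality when the TLSs have no pure dephasing (Appendix~\ref{app:dyn}). A lower bound on $T$ therefore controls both relaxation and coherence.

We let $\omega_q$ range over a set $I$ of total width $B$, such as the tuning range inside the bandgap, and write $\av{\cdot}_I$ for the uniform average. The bath enters through two numbers,
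\begin{equation}
\begin{aligned}
\Gamma_F&=\frac{2\pi}{B}\sum_k|g_k|^2=2\pi\rho g^2,\\
y&=\frac{\pi}{B}\sum_k\gamma_k=\pi\rho\gamma .
\end{aligned}
\label{eq:par}
\end{equation}
Here $\rho=N/B$ is the TLS density per unit angular frequency, $g$ is the rms coupling, and $\gamma$ is the mean linewidth. Thus $\Gamma_F$ is the golden-rule rate, and $y$ measures how much the TLS lines overlap. Shielding reduces $y$ and leaves $\Gamma_F$ unchanged. The sums include all $N$ TLSs. Appendix~\ref{app:outside} shows how to treat those far from $I$ as a background rate.

\noindent\textbf{The TLS ladder as the worst bath.}
Our main result is that, for every finite bath and every measurable set $I$ with $0<B<\infty$,
\begin{equation}
\boxed{\av{T}_I\ge T_*=\frac1a\left[1-\frac{\Gamma_F}{\sqrt{a^2+\Gamma_F^2+2a\Gamma_F\coth y}}\right].}
\label{eq:main}
\end{equation}
There is no finite-size correction and no assumption on the TLS statistics. For any fixed positive $(a,\Gamma_F,y)$, a ladder of identical TLSs filling an interval $I$ approaches equality as $B\to\infty$. No larger function of these parameters is therefore a valid bound. By Eq.~\eqref{eq:T1} and convexity, we also have $\av{T_1}_I\ge(1/T_*-\phi_q)^{-1}$.

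When the TLSs are the dominant loss, $a\to0$ and
\begin{equation}
T_*\to\frac{\coth(\pi\rho\gamma)}{2\pi\rho g^2}.
\label{eq:coth}
\end{equation}
This formula joins the two regimes identified in Ref.~\cite{Odeh}. In the Fermi limit, $y\gg1$, it gives $1/\Gamma_F$. In the Purcell limit, $y\ll1$, it gives $1/(2\pi^2\rho^2g^2\gamma)$, which is proportional to the inverse TLS linewidth.

The proof has two parts. The first concerns the loss spectrum $K(\omega)$ of the bath. For independent TLSs this is the Purcell sum
\begin{equation}
K(\omega)=\sum_k\frac{|g_k|^2\gamma_k}{(\omega-\omega_k)^2+\gamma_k^2/4}.
\label{eq:K}
\end{equation}
Perturbation theory gives $T\approx1/[a+K(\omega_q)]$, which fails near a strongly coupled TLS. The exact relation is
\begin{equation}
T(\omega_q)=\int d\omega\,\frac{A(\omega,\omega_q)}{a+K(\omega)},
\label{eq:mix}
\end{equation}
where $A\ge0$ is the qubit spectral function. This function integrates to one over either of its arguments (Appendix~\ref{app:mix}). Coherent exchange thus only redistributes the perturbative lifetime among qubit frequencies. The normalization in $\omega_q$ is the spectral averaging known from rank-one perturbation theory~\cite{SimonWolff}.

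The second part shows that narrow lines cannot produce a flat loss spectrum. The flattest one available, in the sense of convex averages, is that of the ladder,
\begin{equation}
K_L(\theta)=\Gamma_F\frac{\sinh y}{\cosh y-\cos\theta},
\label{eq:ladder}
\end{equation}
where $\theta/2\pi$ is the position between neighboring rungs. The mean of $1/(a+K_L)$ is $T_*$. Equation~\eqref{eq:ladder} is itself well known~\cite{Goody,Spiecker,Odeh}. What we add is its extremality among all baths, including those with unequal widths and interactions (Appendices~\ref{app:interval} and \ref{app:weights}). Other extremal properties of equally spaced points appear in Refs.~\cite{Ambrus,Wang}. The total linewidth enters our argument much as it enters the Moldauer--Simonius relation~\cite{Moldauer}, and related analytic constraints limit multiresonator memories~\cite{Churilov}.

A large mean could in principle come from a few exceptional frequencies. We exclude this by applying Eq.~\eqref{eq:main} to the set of poor frequencies itself. For $0<\epsilon<1$, this gives
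\begin{equation}
\Pr\,[\,T\le\epsilon T_*\,]\le\sqrt\epsilon ,
\label{eq:yield}
\end{equation}
where $\omega_q$ is uniform in $I$. At least half of all operating points therefore exceed $T_*/4$. Equations~\eqref{eq:main} and \eqref{eq:yield} also hold for any ensemble of devices, with $\Gamma_F$ and $y$ replaced by their ensemble means (Appendix~\ref{app:yield}). This form applies to junctions so small that the gap holds less than one TLS on average.

\noindent\textbf{Non-Markovian dynamics at arbitrary coupling.}
The same inequality constrains the decay on each timescale. Let $\bar p(\tau)=\tau^{-1}\int_0^\infty e^{-t/\tau}p_q\,dt$ be the population after an exponentially distributed delay of mean $\tau$. Adding $1/\tau$ to every linewidth in Eq.~\eqref{eq:main} gives
\begin{align}
\av{\bar p(\tau)}_I&\ge\tau^{-1}\,T_*\!\left(a+\tau^{-1},\Gamma_F,y+\pi\rho/\tau\right)\nonumber\\
&\ge1-a\tau-\pi\rho g\sqrt{1+\gamma\tau}.
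\label{eq:time}
\end{align}
For $\pi\rho g\ll1$, the long lifetime therefore belongs to nearly the whole excitation.

In a dense bath the qubit first shares its excitation with the TLSs and then decays together with them. The weight of this slow tail has a simple definition when there is no dephasing and the qubit and all TLSs relax independently at one rate $\Gamma_t$. Then $p_q=e^{-\Gamma_tt}p_0(t)$, where $p_0$ is the lossless population. Its long-time mean $b$ satisfies
\begin{equation}
\av{b}_I\ge1-\frac{\pi\rho g}{\sqrt{1+(\pi\rho g)^2}}
\label{eq:tail}
\end{equation}
for every TLS arrangement (Appendix~\ref{app:time}).

We can also determine how far a typical bath lies above the worst case. Take independent TLSs with Poisson-distributed frequencies and any joint distribution of $(g_k,\gamma_k)$ with finite rms coupling. In the wide-band limit the exact mean of $T$ is
\begin{equation}
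T_P=\int_0^\infty\! du\,\exp\Big\{-au-\pi\rho\,\mathbb E\Big[\gamma_k L\Big(\frac{2|g_k|^2u}{\gamma_k}\Big)\Big]\Big\}.
\label{eq:poisson}
\end{equation}
Here $L(x)=xe^{-x}[I_0(x)+I_1(x)]$, with $I_n$ the modified Bessel functions, is the Ladenburg--Reiche function of random band models~\cite{Goody}. Equation~\eqref{eq:mix} is what makes this classical average exact for the strongly coupled qubit (Appendix~\ref{app:poisson}). For identical TLSs and $a\to0$, the ratio $T_P/T_*$ tends to one in the Fermi limit and to $\pi$ in the Purcell limit.

\noindent\textbf{Discussion and outlook.}
Under the scaling $g^2\propto1/V$ and $\rho\propto V$ with dielectric volume $V$~\cite{Odeh}, the rate $\Gamma_F$ is fixed and $y\propto V\gamma$. Miniaturization and shielding thus enter the guarantee only through their product. For the merged-element transmon parameters of Ref.~\cite{Odeh}, the golden-rule lifetime is $0.72~\mu$s. With $34~\mu$s TLSs and no dephasing, the mean lifetime set by the shielded TLSs is at least $0.14$~s, and at least 90\% of operating points exceed $1.4$~ms (Appendix~\ref{app:case}). These values hold although the coupling is about 2000 times the TLS linewidth. Other losses would then dominate the device.

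The guarantee involves the full TLS linewidth, so the nature of TLS dephasing matters. Frequency noise that is frozen during each decay leaves the bound on $T_1$ unchanged, because the bound holds for every configuration. White noise enters through $\phi_k$. Reference~\cite{Chen} reports median TLS lifetimes of $4.4~\mu$s outside the gap and $506~\mu$s inside it, and $T_2^*=0.91~\mu$s for one TLS. If that dephasing is typical, shielding raises the guarantee about 115-fold for frozen noise and by only 10\% for white noise. Measuring the frequency-noise spectrum of shielded TLSs would show which case is closer to practice.

Our result does not cover noise with intermediate correlation times, or coherent dynamics with many excited TLSs. Where the Solomon equations are valid, the bound does extend to thermal and hole-burned baths (Appendix~\ref{app:solomon}). Also, $T_1$ includes population returned by the bath, so it can exceed the fast time constant of a biexponential fit. An extension to coherent, populated baths remains open.

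\begin{thebibliography}{99}
\bibitem{review} C. M\"uller, J. H. Cole, and J. Lisenfeld, Rep. Prog. Phys. \textbf{82}, 124501 (2019).
\bibitem{Agarwal} K. Agarwal, I. Martin, M. D. Lukin, and E. Demler, Phys. Rev. B \textbf{87}, 144201 (2013).
\bibitem{Rosen} Y. J. Rosen \emph{et al.}, Appl. Phys. Lett. \textbf{114}, 202601 (2019).
\bibitem{Odeh} M. Odeh \emph{et al.}, Non-Markovian dynamics of a superconducting qubit in a phononic bandgap, arXiv:2312.01031; Nat. Phys. (2025), doi:10.1038/s41567-024-02740-5. We quote the preprint parameters.
\bibitem{Chen} M. Chen, J. C. Owens, H. Putterman, M. Sch\"afer, and O. Painter, Sci. Adv. \textbf{10}, eado6240 (2024); arXiv:2310.03929.
\bibitem{Fechant} M. F\'echant \emph{et al.}, Superconducting circuits host two-level systems with lifetimes exceeding one second, arXiv:2610.21853.
\bibitem{Mamin} H. J. Mamin \emph{et al.}, Phys. Rev. Applied \textbf{16}, 024023 (2021).
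\bibitem{Kim} G. Kim, A. Butler, and O. Painter, arXiv:2602.03186.
\bibitem{Spiecker} M. Spiecker, A. I. Pavlov, A. Shnirman, and I. M. Pop, Phys. Rev. A \textbf{109}, 052218 (2024).
\bibitem{Gosling} N. Gosling \emph{et al.}, Probing the memory of a superconducting qubit environment, arXiv:2603.11889.
\bibitem{Muller} C. M\"uller, A. Shnirman, and Yu. Makhlin, Relaxation of Josephson qubits due to strong coupling to two-level systems, arXiv:0905.2332.
\bibitem{You} X. You \emph{et al.}, Stabilizing and improving qubit coherence by engineering noise spectrum of two-level systems, arXiv:2206.10669.
\bibitem{Kohler} H. Kohler, H.-J. Sommers, and S. \AA berg, Survival probability of a doorway state in regular and chaotic environments, arXiv:0912.3174.
\bibitem{SimonWolff} B. Simon and T. Wolff, Commun. Pure Appl. Math. \textbf{39}, 75 (1986).
\bibitem{Goody} R. M. Goody and Y. L. Yung, \emph{Atmospheric Radiation: Theoretical Basis}, 2nd ed. (Oxford University Press, 1989), Chap.~4, on the Elsasser and random band models.
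\bibitem{Ambrus} G. Ambrus, K. M. Ball, and T. Erd\'elyi, Bull. London Math. Soc. \textbf{45}, 236 (2013).
\bibitem{Wang} H. Wang, arXiv:2611.22305, Sec.~16.8, and arXiv:2612.50204, Sec.~41, and references therein.
\bibitem{Moldauer} P. A. Moldauer, Phys. Rev. \textbf{157}, 907 (1967); M. Simonius, Phys. Lett. B \textbf{52}, 279 (1974).
\bibitem{Churilov} M. V. Churilov, Sharp passive broadband limits for multiresonator quantum memories, arXiv:2607.10704.
\bibitem{BLP} A. Baernstein II, R. S. Laugesen, and I. E. Pritsker, Moment inequalities for equilibrium measures in the plane, arXiv:math/0702456.
\end{thebibliography}

\clearpage
\appendix

\section{Derivation of the lifetime bound}
This section proves Eq.~\eqref{eq:main}. We reduce the dynamics to one excitation, derive Eq.~\eqref{eq:mix}, compare an arbitrary loss spectrum with the ladder, and show that the bound is sharp. We write $\mathbf g=(g_1,\dots,g_N)^{\mathsf T}$ and
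\begin{equation}
\begin{gathered}
W=R+\operatorname{diag}(\phi_k),\qquad D=h-iW/2,\\
G=\mathbf g^\dagger\mathbf g,\qquad \Lambda=\operatorname{tr}W .
\end{gathered}
\end{equation}
Then $\Gamma_F=2\pi G/B$ and $y=\pi\Lambda/B$. If $G=0$, both sides of Eq.~\eqref{eq:main} equal $1/a$, so we assume $G>0$. At $y=0$ we set $T_*=1/a$ by continuity.

\subsection{Single-excitation dynamics}
\label{app:dyn}
The master equation never increases the number of excitations. Define
\begin{equation}
M=\begin{pmatrix}\omega_q-ia/2&\mathbf g^\dagger\\ \mathbf g&D\end{pmatrix}.
\end{equation}
The vector $\mathbf v$ of coherences between the one-excitation states and the ground state obeys $\dot{\mathbf v}=-iM\mathbf v$. Hence $c(t)=(e^{-iMt})_{qq}$. Since $d\|\mathbf v\|^2/dt\le-a|v_q|^2$, we have $T\le1/a$.

The one-excitation block $\varrho$ of the density matrix obeys
\begin{equation}
\dot\varrho=-i(M\varrho-\varrho M^\dagger)+\sum_j\phi_j\varrho_{jj}|j\rangle\langle j| ,
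\end{equation}
where $j$ runs over the qubit and the TLSs. Its trace gives $T_1\le1/\Gamma_q$. Variation of constants gives
\begin{equation}
p_q(t)=|c(t)|^2+\sum_j\phi_j\!\int_0^t\!|(e^{-iM(t-t')})_{qj}|^2\varrho_{jj}(t')\,dt' .
\label{eq:duhamel}
\end{equation}
Every term is nonnegative. Keeping only $j=q$ and integrating over $t$ yields $T_1\ge T+\phi_qTT_1$, which is Eq.~\eqref{eq:T1}. Nothing is dropped if the TLSs have no pure dephasing.

\subsection{The lifetime as an average of Purcell lifetimes}
\label{app:mix}
Define
\begin{equation}
\Sigma(z)=\mathbf g^\dagger(z-D)^{-1}\mathbf g,\qquad F(z)=z+\frac{ia}{2}-\Sigma(z),
\end{equation}
and let $K(\omega)=-2\im\Sigma(\omega)$. With $\mathbf u=(z-D)^{-1}\mathbf g$,
\begin{equation}
-2\im\Sigma(z)=\mathbf u^\dagger(W+2\im z)\mathbf u .
\label{eq:pos}
\end{equation}
Thus $K\ge0$ and $\im F(\omega)=[a+K(\omega)]/2$. For diagonal $D$ we recover Eq.~\eqref{eq:K}.

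Eliminating the bath amplitudes gives $\int_0^\infty ce^{izt}dt=i/[F(z)-\omega_q]$. By Parseval's identity,
\begin{equation}
T(\omega_q)=\int\frac{d\omega}{2\pi}\,\frac1{|F(\omega)-\omega_q|^2}.
\end{equation}
The factor $|F-\omega_q|^{-2}$ is at most $4/a^2$ and decays as $\omega^{-2}$, uniformly for bounded $W$. By dominated convergence, $T$ and $\av{T}_I$ are continuous when a vanishing multiple of the identity is added to $W$. We therefore take $W$ positive definite from now on. All eigenvalues of $D$ then lie in the open lower half-plane, and $K>0$ on the real axis.

Equation~\eqref{eq:mix} now holds with
\begin{equation}
A(\omega,\omega_q)=\frac1\pi\frac{\im F(\omega)}{|F(\omega)-\omega_q|^2}
=-\frac1\pi\im\frac1{F(\omega)-\omega_q}.
\end{equation}
The first form is a normalized Lorentzian in $\omega_q$, so $\int A\,d\omega_q=1$. The function $1/[F(z)-\omega_q]$ is analytic in the closed upper half-plane and behaves as $1/z$ at infinity. Closing the contour gives $\int A\,d\omega=1$ and
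\begin{equation}
\frac1{F(z)-\omega_q}=\int\frac{A(\omega,\omega_q)}{z-\omega}\,d\omega,\qquad \im z>0 .
\label{eq:spectral}
\end{equation}
Setting $m(\omega)=\int_IA\,d\omega_q$, we obtain
\begin{equation}
\int_IT\,d\omega_q=\int\frac{m\,d\omega}{a+K},\quad 0\le m\le1,\quad\int m\,d\omega=B .
\label{eq:m}
\end{equation}

\subsection{Comparison with the ladder on an interval}
\label{app:interval}
We show that every bath satisfies
\begin{equation}
\frac1B\int_0^B\frac{d\omega}{a+K(\omega)}\ge T_*(a,\Gamma_F,y).
\label{eq:interval}
\end{equation}
It suffices to prove this for the larger, periodic function $\widetilde K(\omega)=\sum_{n\in\mathbb Z}K(\omega+nB)$.

Let $w=e^{i\theta}$ with $\theta=2\pi\omega/B$, and let $U=e^{-2\pi iD/B}$. Applying the series $\sum_n(x+nB)^{-1}=(\pi/B)\cot(\pi x/B)$ to the matrix $x=\omega-D$ gives $\widetilde K=\re Q(w)$, where
\begin{equation}
Q(w)=\frac{2\pi}B\,\mathbf g^\dagger(1+wU)(1-wU)^{-1}\mathbf g .
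\end{equation}
The eigenvalues of $U$ lie inside the unit circle, so $Q$ is analytic on the closed unit disk. Moreover,
\begin{equation}
Q(0)=\Gamma_F,\qquad Q(\infty)=-\Gamma_F,\qquad|\det U|=e^{-y}.
\end{equation}
The ladder spectrum has the same form with a single pole: $K_L=\re Q_L$, where
\begin{equation}
Q_L(w)=\Gamma_F\frac{1+e^{-y}w}{1-e^{-y}w}.
\end{equation}

For any complex $\zeta$, the product
\begin{equation}
P(w)=[Q(w)-\zeta]\det(1-wU)
\end{equation}
is a polynomial of degree at most $N$. Its constant term is $\Gamma_F-\zeta$, and its coefficient of $w^N$ has modulus $e^{-y}|\Gamma_F+\zeta|$. Let $\av{\cdot}_\theta$ denote the mean over the unit circle. Jensen's formula, applied to $P(w)$ and to $w^NP(1/w)$, shows that $\av{\ln|P|}_\theta$ is at least the logarithm of either modulus. The determinant has no zeros in the disk and equals one at the origin, so its logarithmic mean vanishes. Therefore
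\begin{align}
\av{\ln|Q-\zeta|}_\theta&\ge\ln\max\{|\Gamma_F-\zeta|,\ e^{-y}|\Gamma_F+\zeta|\}\nonumber\\
&=\av{\ln|Q_L-\zeta|}_\theta .
\label{eq:log}
\end{align}
The last step uses $\av{\ln|\alpha+\beta w|}_\theta=\ln\max\{|\alpha|,|\beta|\}$.

We pass from logarithms to real parts by integrating along a vertical line, a standard device of potential theory (see, e.g., Ref.~\cite{BLP}). For complex $\xi$,
\begin{equation}
\int_0^\infty\ln\frac{|\xi-iv|\,|\xi+iv|}{v^2}\,dv=\pi|\re\xi| .
\label{eq:vertical}
\end{equation}
The integral of the absolute value of the integrand is at most a constant times $|\xi|$, so we may exchange this integral with the circle mean. Fix a real $\kappa$, add Eq.~\eqref{eq:log} at $\zeta=\kappa+iv$ and $\zeta=\kappa-iv$, subtract $2\ln v$, and integrate. This gives
\begin{equation}
\av{|\widetilde K-\kappa|}_\theta\ge\av{|K_L-\kappa|}_\theta .
\end{equation}
Both $\widetilde K$ and $K_L$ have mean $\Gamma_F$. With $x_+=(|x|+x)/2$, it follows that
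\begin{equation}
\av{(\kappa-\widetilde K)_+}_\theta\ge\av{(\kappa-K_L)_+}_\theta .
\end{equation}
For $x\ge0$ we have the identity
\begin{equation}
\frac1{a+x}=\int_0^\infty\frac{2(\kappa-x)_+}{(a+\kappa)^3}\,d\kappa .
\end{equation}
The mean of $1/(a+\widetilde K)$ is thus at least that of $1/(a+K_L)$. The latter is
\begin{equation}
\frac1a\left\langle1-\frac{\Gamma_F\sinh y}{a\cosh y+\Gamma_F\sinh y-a\cos\theta}\right\rangle_{\!\theta}=T_* ,
\label{eq:laddermean}
\end{equation}
by $\av{(\alpha-\beta\cos\theta)^{-1}}_\theta=(\alpha^2-\beta^2)^{-1/2}$. This proves Eq.~\eqref{eq:interval}.

\subsection{Extension to arbitrary spectral weights}
\label{app:weights}
We now show that any weight with $0\le m\le1$ and $\int m\,d\omega=B$ satisfies
\begin{equation}
\int\frac{m\,d\omega}{a+K}\ge B\,T_*\!\left(a,\frac{2\pi G}B,\frac{\pi\Lambda}B\right).
\label{eq:weights}
\end{equation}
Together with Eq.~\eqref{eq:m}, this proves Eq.~\eqref{eq:main}.

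The function $K$ is positive and rational, and it vanishes at infinity. There is therefore a $\lambda>0$ for which $E=\{\omega:K(\omega)\ge\lambda\}$ has measure $B$. After isolated points are discarded, $E$ is a finite union of closed intervals. At every frequency,
\begin{equation}
(m-\mathbf 1_E)\left(\frac1{a+K}-\frac1{a+\lambda}\right)\ge0 .
\end{equation}
Integrating shows that it suffices to treat $m=\mathbf 1_E$.

We fill $[0,B]$ with scaled copies of $E$. Let $f>0$ be the fraction of its convex hull that $E$ occupies. Place one copy whose hull is $[0,B]$, then one copy spanning each remaining gap, and repeat. After $n$ rounds there are finitely many copies $E_i=x_i+\ell_iE$ with disjoint interiors. They cover the fraction
\begin{equation}
s_n=\sum_i\ell_i=1-(1-f)^n .
\end{equation}

To each copy we assign the bath $D_i=x_i+\ell_iD$, $\mathbf g_i=\sqrt{\ell_i}\,\mathbf g$. Its loss spectrum is $K((\omega-x_i)/\ell_i)$, and its totals are $\ell_iG$ and $\ell_i\Lambda$. The direct sum of these baths has totals $s_nG$ and $s_n\Lambda$. Its loss spectrum is the sum of the individual spectra, so on $E_i$ it is at least that of copy $i$. Equation~\eqref{eq:interval} for the direct sum gives
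\begin{equation}
BT_*(a,s_n\Gamma_F,s_ny)\le s_n\int_E\frac{d\omega}{a+K}+\frac{(1-s_n)B}a .
\end{equation}
Letting $n\to\infty$ proves Eq.~\eqref{eq:weights}.

\subsection{Edge effects and sharpness}
\label{app:sharp}
Let $\eta(\omega_q)$ be the weight of $A$ at $|\omega-\omega_q|\ge\delta$. Equation~\eqref{eq:spectral} at $z=\omega_q+i\delta$ gives
\begin{equation}
\int\frac{\delta^2A\,d\omega}{\delta^2+(\omega-\omega_q)^2}=\re\frac1{1+\xi},
\end{equation}
where $\xi=[a/2+i\Sigma(z)]/\delta$. Equation~\eqref{eq:pos} shows that $\re\xi\ge0$, so the right side is at least $1-|\xi|$. The left side is at most $1-\eta/2$. Using $\|(z-D)^{-1}\|\le1/\delta$, we find
\begin{equation}
\eta\le\frac{a+2|\Sigma(\omega_q+i\delta)|}\delta\le\frac a\delta+\frac{2G}{\delta^2}.
\label{eq:eta}
\end{equation}

Now let $I$ be an interval. The mass of $m$ outside $I$ is at most $2\delta+B\sup\eta$, and it equals $\int_I(1-m)\,d\omega$. Since $0<1/(a+K)\le1/a$,
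\begin{equation}
\left|\av{T}_I-\Big\langle\frac1{a+K}\Big\rangle_I\right|
\le\frac1a\left(\frac{2\delta}B+\frac a\delta+\frac{2G}{\delta^2}\right).
\label{eq:edge}
\end{equation}
At fixed $a$ and $\Gamma_F$, the choice $\delta\propto B^{2/3}$ makes this error $O(B^{-1/3})$.

Fill $I$ with independent TLSs at spacing $1/\rho$, each with $g_k^2=\Gamma_F/2\pi\rho$ and $\gamma_k=y/\pi\rho$. For an infinite ladder, Eq.~\eqref{eq:K} sums to $K_L$ because
\begin{equation}
\frac{\sinh y}{\cosh y-\cos\theta}=\sum_{n\in\mathbb Z}\frac{2y}{y^2+(\theta+2\pi n)^2}.
\label{eq:series}
\end{equation}
At distance $x$ from the nearer end of $I$, the missing rungs contribute $O(1/x)$. Hence $\av{1/(a+K)}_I\to T_*$ as $B\to\infty$, and Eq.~\eqref{eq:edge} gives $\av{T}_I\to T_*$.

\section{Consequences and extensions}
This section derives the yield and dynamical bounds and the random-bath average. It then treats distant TLSs and populated baths.

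\subsection{Yield and device ensembles}
\label{app:yield}
Let $0<f\le1$. By Eq.~\eqref{eq:series}, dividing both $\Gamma_F$ and $y$ by $f$ multiplies $K_L$ by at most $1/f^2$. Therefore
\begin{equation}
T_*(a,\Gamma_F/f,y/f)\ge f^2\,T_*(a,\Gamma_F,y).
\label{eq:scale}
\end{equation}
Suppose that $T\le\epsilon T_*$ on a subset of $I$ of measure $fB>0$. Equation~\eqref{eq:main} for that subset gives $\epsilon T_*\ge T_*(a,\Gamma_F/f,y/f)\ge f^2T_*$. This is Eq.~\eqref{eq:yield}.

For ensembles, write
\begin{equation}
1-aT_*=\mathcal N\!\left(1,\ \frac{\Gamma_F}a,\ \sqrt{\frac{\Gamma_F\tanh y}{2a}}\right),
\end{equation}
where $\mathcal N(\mathbf x)=(\sum_ix_i^{-2})^{-1/2}$ is concave and increasing for positive arguments. All three arguments are concave in $(\Gamma_F,y)$, the last being a geometric mean of concave functions. Thus $T_*$ is jointly convex, and Jensen's inequality extends Eq.~\eqref{eq:main} to ensemble means.

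For the yield, fix a common threshold $t_0$, and let $f$ be the fraction of $I$ on which a given device has $T\le t_0$. Each device obeys $t_0f\ge fT_*(a,\Gamma_F/f,y/f)$. The right side, set to zero at $f=0$, is the perspective of a convex function and so is jointly convex in $(f,\Gamma_F,y)$. The inequality therefore holds for the means, and Eq.~\eqref{eq:scale} completes the argument.

\subsection{Time-resolved bounds}
\label{app:time}
Equation~\eqref{eq:duhamel} gives $p_q\ge|c|^2$. Multiplying $c$ by $e^{-t/2\tau}$ is equivalent to the shifts $a\to a'=a+1/\tau$ and $W\to W+1/\tau$, under which $y\to y'=y+\pi\rho/\tau$. This proves the first line of Eq.~\eqref{eq:time}.

That line equals $(1-\psi)/(1+a\tau)\ge1-a\tau-\psi$, where $\psi$ is the fraction inside the bracket of Eq.~\eqref{eq:main}, evaluated at $(a',\Gamma_F,y')$. Using $\coth y'\ge1/y'$ and $a'\ge1/\tau$,
\begin{equation}
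\psi\le\sqrt{\frac{\Gamma_Fy'}{2a'}}\le\pi\rho g\sqrt{1+\gamma\tau},
\end{equation}
which proves the second line.

For the tail, apply Eq.~\eqref{eq:main} with $a=s$ and $W=s\mathbf 1$, so that $T=\int_0^\infty e^{-st}p_0\,dt$. The function $p_0$ is a finite trigonometric sum with values in $[0,1]$. Hence $sT\to b$ boundedly as $s\to0$. In the same limit $2s\coth(\pi\rho s)/\Gamma_F\to(\pi\rho g)^{-2}$, and Eq.~\eqref{eq:tail} follows.

\subsection{Randomly placed TLSs}
\label{app:poisson}
Let the TLS frequencies form a Poisson process of density $\rho$ on $I=[0,B]$. The pairs $(g_k,\gamma_k)$, with $\gamma_k>0$, are identically distributed and independent of each other and of the frequencies. The error in Eq.~\eqref{eq:edge} is affine in $G$, so its expectation vanishes as $B\to\infty$. It remains to average $1/(a+K)=\int_0^\infty e^{-u(a+K)}du$.

Let $\mathcal K(\Delta)$ be one term of Eq.~\eqref{eq:K} at detuning $\Delta$. At $\omega=xB$ with $0<x<1$, the Laplace functional of the Poisson process gives
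\begin{equation}
\mathbb E\,e^{-uK}\to\exp\left[-\rho\,\mathbb E\int(1-e^{-u\mathcal K(\Delta)})\,d\Delta\right].
\end{equation}
The substitution $\Delta=(\gamma_k/2)\tan(\theta/2)$ yields
\begin{equation}
\int \mathcal Ke^{-u\mathcal K}d\Delta=2\pi|g_k|^2e^{-X}I_0(X),\quad X=\frac{2|g_k|^2u}{\gamma_k}.
\end{equation}
Since $L'(X)=e^{-X}I_0(X)$, integration over $u$ gives $\int(1-e^{-u\mathcal K})\,d\Delta=\pi\gamma_kL(X)$. Dominated convergence in $u$ and $x$ then proves Eq.~\eqref{eq:poisson}.

For identical TLSs, taking $a\to0$ afterward gives
\begin{equation}
\Gamma_FT_P=y\int_0^\infty e^{-yL(X)}dX .
\end{equation}
We have $L\sim X$ at small $X$ and $L\sim\sqrt{2X/\pi}$ at large $X$, so $L$ is bounded below by a constant times $\min(X,\sqrt X)$. Rescaling and dominated convergence give $\Gamma_FT_P\to1$ as $y\to\infty$, and $y\Gamma_FT_P\to\pi$ as $y\to0$.

\subsection{TLSs outside the tuning range}
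\label{app:outside}
Suppose that $D$ splits into an inner and an outer block, so that $K=K_{\rm in}+K_{\rm out}$. Let $J$ be the set of frequencies within $\delta$ of $I$. Assume that $K_{\rm out}\le\kappa$ on $J$, and that $\eta\le\eta_0<1$ on $I$. The latter can be checked with Eq.~\eqref{eq:eta} for the full bath.

The weight $m\mathbf 1_J$ has mass $fB$ with $1-\eta_0\le f\le1$. We restrict Eq.~\eqref{eq:m} to $J$ and apply Eqs.~\eqref{eq:weights} and \eqref{eq:scale} to the inner block. This gives
\begin{equation}
\av{T}_I\ge(1-\eta_0)^3\,T_*(a+\kappa,\Gamma_F^{\rm in},y^{\rm in}).
\label{eq:outside}
\end{equation}
Distant TLSs thus enter through $\kappa$ and $\eta_0$, and they need not be counted in $\Gamma_F$ or $y$.

\subsection{Populated baths in the Solomon regime}
\label{app:solomon}
In this subsection only, we assume the Solomon equations~\cite{Spiecker,Odeh}. Let $\delta p_q$ and $\delta p_k$ be the population differences between two runs with the same initial bath populations, one with the qubit excited and one with it in the ground state. They obey
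\begin{equation}
\begin{aligned}
\delta\dot p_q&=-\Gamma_q\,\delta p_q-\sum_kw_k(\delta p_q-\delta p_k),\\
\delta\dot p_k&=-\Gamma_t^k\,\delta p_k-w_k(\delta p_k-\delta p_q).
\end{aligned}
\end{equation}
Here $w_k=2|g_k|^2\Gamma_m^k/[(\Gamma_m^k)^2+(\omega_q-\omega_k)^2]$, $\Gamma_m^k$ is the mutual decoherence rate, and we take $\Gamma_t^k>0$. Integrating over time gives
\begin{equation}
\int_0^\infty\delta p_q\,dt=\Big[\Gamma_q+\sum_k\frac{w_k\Gamma_t^k}{w_k+\Gamma_t^k}\Big]^{-1}.
\end{equation}
The sum has the form of Eq.~\eqref{eq:K} with $|g_k|^2\to|g_k|^2/\beta_k$ and $\gamma_k\to2\Gamma_m^k\beta_k$, where $\beta_k^2=1+2|g_k|^2/(\Gamma_m^k\Gamma_t^k)$. By Eq.~\eqref{eq:weights} with $m=\mathbf 1_I$, the mean area between the two decay curves is at least $T_*$, evaluated with these replacements and $a=\Gamma_q$. The bath populations do not enter.

\section{Case studies}
\label{app:case}
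We evaluate the bounds for the two devices discussed in Ref.~\cite{Odeh}. The densities quoted there are per unit cyclic frequency, $\rho_f=2\pi\rho$. Thus $\Gamma_F=\rho_fg^2$ and $y=\rho_f\gamma/2$. We count only the TLSs in $I$. Others must be included through Eq.~\eqref{eq:outside}.

\subsection{Merged-element transmon}
We treat $\rho_f=0.35~\mathrm{GHz}^{-1}$ and $g/2\pi=10$~MHz as ensemble values. They give $1/\Gamma_F=0.72~\mu$s and $\pi\rho g=0.011$. Equation~\eqref{eq:coth} gives the following guarantees.
\begin{center}
\begin{tabular}{lcc}
\hline\hline
TLS linewidth set by & $y$ & $T_*$\\
\hline
100 ns lifetime & $1.75\times10^{-3}$ & 0.41 ms\\
White noise, $T_2=0.91~\mu$s & $3.8\times10^{-4}$ & 1.9 ms\\
$34~\mu$s lifetime & $5.1\times10^{-6}$ & 0.14 s\\
\hline\hline
\end{tabular}
\end{center}
The 90\% yield in the main text is Eq.~\eqref{eq:yield} with $\epsilon=0.01$. For the last row and an intrinsic lifetime $1/a=1$~ms, Eq.~\eqref{eq:main} gives $T_*=0.94$~ms. The shielded TLSs then remove at most 6\% of the mean lifetime.

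\subsection{Transmon on a phononic membrane}
The fitted parameters of the measured device are $\rho_f=20~\mathrm{MHz}^{-1}$, $g/2\pi=50$~kHz, $\Gamma_q/2\pi=5$~kHz, and $1/\Gamma_t=34~\mu$s. Without dephasing they give $y=0.29$ and $T_*=1.6~\mu$s, compared with the golden-rule value $1/(\Gamma_q+\Gamma_F)=0.50~\mu$s.

Here $\pi\rho g=\pi$ and $\Gamma_q\approx\Gamma_t$. Setting the two rates equal, Eq.~\eqref{eq:tail} requires a slow tail of mean weight at least 4.7\% after a single $\pi$ pulse. Such a tail carries a large area, so $T_*$ should not be compared with the reported fast time constant of about $0.5~\mu$s. A measured mean area below $T_*$ would indicate TLS dephasing, thermal excitation, additional loss, or different bath parameters.

\end{document}
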